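\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}
\title{The fourth moment of Dirichlet $L$-functions to factorable moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In [14], Soundararajan extended a theorem of Heath-Brown [8] to moduli with many prime factors. He proved that, as $q\to\infty$ with $q\not\equiv2\pmod 4$,
$$
\mathcal M(q):=\frac1{\varphi^*(q)}\sumstar_{\chi\bmod q}|L(\tfrac12,\chi)|^4
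\sim\frac1{2\pi^2}\prod_{p|q}\frac{(1-p^{-1})^3}{1+p^{-1}}(\log q)^4 .
$$
The sum runs over the $\varphi^*(q)$ primitive characters, and his error term saves at most a power of $\log q$.

The complete main term was predicted in [4]. Let $\zeta_q$ be $\zeta$ with the Euler factors at $p|q$ removed. For two pairs of shifts $A$, $B$, and for $\mathfrak a\in\{0,1\}$, put
$$
\mathcal Z(A,B)=\frac{\prod_{\alpha\in A,\,\alpha'\in B}\zeta_q(1+\alpha+\alpha')}{\zeta_q(2+\sum_{\alpha\in A\cup B}\alpha)},
\qquad
\gamma(\alpha)=\Big(\frac q\pi\Big)^{-\alpha}
\frac{\Gamma(\frac14+\frac{\mathfrak a-\alpha}2)}{\Gamma(\frac14+\frac{\mathfrak a+\alpha}2)} .
$$
Let $\mathcal P(q)$ be the mean over $\mathfrak a$ of the limit, as the shifts tend to $0$, of
$$
\sum_{\substack{A'\subset A,\ B'\subset B\\|A'|=|B'|}}
\mathcal Z\big((A\setminus A')\cup(-B'),\,(B\setminus B')\cup(-A')\big)\prod_{\alpha\in A'\cup B'}\gamma(\alpha).
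$$
The conjecture is that $E(q):=\mathcal M(q)-\mathcal P(q)$ is $O(q^{-\eta+\epsilon})$ with $\eta=\frac12$.

For prime $q$, Young [18] obtained $\eta=\frac5{512}$, and Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c [1] obtained $\eta=\frac1{20}$. Using [10], Wu [17] proved $\eta=\frac1{14}-\frac37\theta$ for all $q$, where $\theta\le\frac7{64}$ is the exponent towards the Ramanujan conjecture, and he remarks that $\theta$ may be dropped for primes. Gao, Wu and Zhao [7] have $\eta=\frac1{20}$ for all $q$. None of these results passes $\frac1{14}$ for any class of moduli, even if $\theta=0$. We go beyond this, unconditionally, for squarefree moduli that factor suitably.

\begin{theorem}
Let $q>1$ be odd and squarefree, with largest prime factor $y$. Then
\begin{equation}\label{T1}
E(q)\ll_\epsilon y\,q^{-1/8+\epsilon}.
\end{equation}
Moreover, for every divisor $s_0$ of $q$,
\begin{equation}\label{T2}
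E(q)\ll_\epsilon q^\epsilon\big(s_0^{-1/3}+s_0\,q^{-1/3}\big).
\end{equation}
\end{theorem}

Thus $\eta=\frac18$ is admissible when $y=q^{o(1)}$. This includes the products of the first odd primes, which are typical of the moduli that [14] was written to cover. The second bound needs no smoothness. It gives $\eta=\frac1{12}$ if $q$ has a divisor of size $q^{1/4}$, and some $\eta>\frac1{14}$ if it has a divisor $q^\sigma$ with $\sigma$ fixed in $(\frac3{14},\frac{11}{42})$.

We write $A\lesssim B$ for $A\ll_\epsilon q^\epsilon B$, and $\E$ for an average. Let $X=SL_2(\Z)\backslash SL_2(\R)$ be the space of unimodular lattices of row vectors, with its invariant probability measure, and put $\ba(H)=\diag(H^{1/2},H^{-1/2})$. Call a function $\phi$ on $X$ \emph{admissible} if $\phi(L)=\sum f(v)$, summed over the primitive $v\in L$, where $f$ is real and smooth on $\R^2\setminus\{0\}$, has integral zero, and satisfies
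\begin{equation}\label{der}
\partial^jf(v)\ll_j|v|^{-1-|j|}(1+|v|)^{-3}.
\end{equation}
Only finitely many derivatives will be used.

Let $q=q_0d$. Let $\ell_1,\ell_2\le q$ be positive integers, prime to each other and to $d$. With $C$ a large absolute constant, suppose that
\begin{equation}\label{H}
C\ell_1\le H_1\le d/C,\qquad C/d\le H_2\le1/C .
\end{equation}
Put $\ell=\ell_1\ell_2$ and $T=(\ell_2H_1/\ell_1H_2)^{1/2}$, and define
$$
\Lambda_d(a)=\{(n,k)\in\Z^2:k\equiv an\bmod d\},\qquad
L_j(a;d)=d^{-1/2}\Lambda_d(\ell_ja)\ba(H_j).
$$
Lemma 1 below reduces the Theorem to bounds for
$$
\cS=\E_{a\in(\Z/d)^*}\ \phi_1(L_1(a;d))\,\phi_2(L_2(a;d))
$$
with $\phi_1,\phi_2$ admissible. We prove one bound for large $T$ and one for moderate $T$.

\begin{proposition}
If $d=rs$, then
$$
\cS\lesssim K^{1/3}\min\big(s^{-1/3},(y/s)^{1/2}\big)+\frac{\ell^{1/2}}T,
$$
where
$$
K=1+\frac{\ell s^3}r+\frac{s^3}{T^2}+\frac{sH_1}{r^2H_2}+\frac{H_1+1/H_2}r .
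$$
\end{proposition}

\begin{proposition}
If $d=rss'$, then
$$
\cS\lesssim\ell^{1/2}\big(1+Tr^{-1/2}\big)\big(s^{-1/2}+(s'T)^{-3/8}+T^{-3/4}\big).
$$
\end{proposition}

\begin{proof}[Proof of the Theorem]
By Lemma 1 we must bound $\cS/(q_0\ell^{1/2})$ in the range \eqref{range}. In this range $H_1/H_2\le\ell q^{5/4}$, and so
$$
K\ll\ell q_0^2(1+s^4/q)+s^3/T^2 .
$$

For \eqref{T1}, choose $s|d$ with $q^{1/4}/y\le s\le q^{1/4}$. If $T\ge q^{3/8}$, then $K\ll\ell q_0^2$ and Proposition 1 suffices. Otherwise let $r$ be the largest divisor of $d/s$ with $r\le T^2$. Then $r\ge T^2/(q_0y)$ and $s'T\ge q^{3/8}/q_0$, so Proposition 2 gives
$$
\cS\lesssim(\ell q_0y)^{1/2}\big(y^{1/2}q^{-1/8}+q_0^{3/8}q^{-9/64}\big)\ll q_0\ell^{1/2}yq^{-1/8}.
$$

For \eqref{T2}, whose right side is at least $q^{-1/12}$, take $s=(s_0,d)\ge s_0/q_0$. If $T^2\ge q/s_0$, then $K/s\ll\ell q_0^3(s_0^{-1}+s_0^3/q)$ and Proposition 1 suffices. Otherwise Proposition 2 with $s'=1$ gives $\cS\lesssim(\ell q_0)^{1/2}\big((q_0/s_0)^{1/2}+q^{-3/32}\big)$, which is enough.
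\end{proof}

The idea of Proposition 1 is to average first over $a$ modulo $s$. The result is a function of typical size $s^{-1/2}$ on a space of volume about $s^3$, to be evaluated at $\varphi(r)$ points. We show that the function is small in $L^3$ and that the points are well spread in $L^{3/2}$. The saving from $PGL_2(\Z/s)$ is in the spirit of Sarnak and Xue [13]. Factorable moduli have been exploited for twisted moments, in other ways, by Blomer and Mili\'cevi\'c [3] and by Pascadi [12]. Viewing sums like $\cS$ as averages over a pair of horocycles, and using their invariance under dilation, follows Blomer and Michel [2], who build on [6]. The polynomial method of Lemma 6 comes from Helfgott and Venkatesh [9] and Walsh [16].

The Theorem falls well short of the conjecture. It gives nothing new for prime $q$, and moduli with square factors are not treated. The exponent $\frac18$ is the natural limit of the argument, since $q/s$ points cannot fill a volume $s^3$ once $s>q^{1/4}$.

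\section{Lemmas}

\begin{lemma}
We have $E(q)\lesssim q^{-1/8}+\sup|\cS|/(q_0\ell^{1/2})$, the supremum being over data as above with
\begin{equation}\label{range}
q_0\le q^{1/8},\qquad q^{1/4}\le T\le q^{5/8},\qquad H_1+1/H_2\ll q_0q^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
The approximate functional equation expresses the moment with shifts $\alpha_j\ll1/\log q$, for either parity, through the sums
$$
B(M,N)=\frac1{\varphi^*(q)}\sum_{m=m_1m_2}\ \sum_{n=n_1n_2}
\frac{V(m/M,n/N)}{\sqrt{mn}\,m_1^{\alpha_1}m_2^{\alpha_2}n_1^{\alpha_3}n_2^{\alpha_4}}
\sumstar_{\chi\bmod q}\chi(m)\overline\chi(\pm n).
$$
Here $MN\le q^{2+\epsilon}$, and $V$ is supported in $[1,2]^2$ with derivatives $\lesssim1$. By symmetry take $M\le N$, and put $T=(N/M)^{1/2}$.

We quote the treatment of the balanced terms from Wu [17] (see his Section 3 and Theorem 3.1, and the evaluation of the main terms that follows). The off-diagonal part of $B(M,N)$ is a main term $\lesssim1/T$ plus an error $\lesssim q^{-25/64}T$. The diagonal and all these main terms add up to the conjectured expression, with an error within $O(q^{-1/8})$. Use this for $T\le q^{1/4}$, and remove the shifts by the maximum principle. We obtain
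$$
E(q)\lesssim q^{-1/8}+\sup_{T\ge q^{1/4}}|B(M,N)|.
$$

For $(mn,q)=1$ the character sum is $\sum_{k|(q,m\mp n)}\varphi(k)\mu(q/k)$, so trivially $B\lesssim\sqrt{MN}/q$. By Voronoi summation and Weil's bound, the sum over $n$ in a reduced class modulo $k$ is $1/\varphi(k)$ times the sum over all $(n,q)=1$, with an error $\lesssim(q/N)^{1/2}$. These main terms cancel in the sum over $k$, so $B\lesssim q^{1/2}/T$. We may therefore assume that $MN\ge q^{7/4}$ and $T\le q^{5/8}$. Then
$$
q^{1/4}\le M\le q^{3/4+\epsilon},\qquad q^{9/8}\le N\le q^{13/8+\epsilon}.
$$

Let $c_d$ be the Ramanujan sum. Checking at each prime, we find for all integers $m,n$ that
$$
\sumstar_{\chi\bmod q}\chi(m)\overline\chi(n)=\frac1q\sum_{q_0d=q}\mu(q_0)\varphi(d)\,c_d(m-n)\,c_{q_0}(m)\,c_{q_0}(n).
$$
Since $|c_d(n)|\le(d,n)$ and $N\ge q$, each $q_0$ contributes $\lesssim1/q_0$ to $B$. So we may suppose that $q_0\le q^{1/8}/C$.

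Open $c_d$ as a sum over $a$, and write $c_{q_0}(m)=\sum_{f_1|(q_0,m)}f_1\mu(q_0/f_1)$. By inclusion--exclusion, the condition $f_1|m_1m_2$ is a signed sum of conditions $f'|m_1$, $f''|m_2$ with $[f',f'']=f_1$. Put $\lambda_1=f'f''$, and define $f_2,\lambda_2$ in the same way for $n$. Set
$$
\ell_j=\lambda_j/(\lambda_1,\lambda_2),\qquad H_1=d\lambda_1/M,\qquad H_2=d\lambda_2/N .
$$
Then \eqref{H} and \eqref{range} hold, and the two definitions of $T$ agree. Absorb $(\lambda_1,\lambda_2)$ into $a$, split the four variables dyadically, and separate them by Mellin inversion. We are left with averages over $a$ of a product of two sums, weighted by
$$
\lesssim q_0^{-2}f_1f_2(\lambda_1\lambda_2)^{-1/2}\le q_0^{-1}\ell^{-1/2}.
$$
The first sum is
$$
\frac1{\sqrt{M_1M_2}}\sum_{m_1,m_2}V_1\Big(\frac{m_1}{M_1}\Big)V_2\Big(\frac{m_2}{M_2}\Big)e\Big(\frac{\ell_1am_1m_2}d\Big),
$$
with $V_j\in C_c^\infty(0,\infty)$, $M_1M_2=d/H_1$ and, say, $\lambda=(M_2/M_1)^{1/2}\ge1$. By Poisson summation in $m_2$ it equals $\lambda\sum_{v\in L_1(a;d)}f_0(\lambda v)$, where $f_0(x_1,x_2)=V_1(x_1)\widehat V_2(-x_2)$. The function $f_0$ is Schwartz, with $f_0(0)=\int f_0=0$. Hence $f(v)=\lambda\sum_{j\ge1}f_0(j\lambda v)$ has integral zero and satisfies \eqref{der} uniformly in $\lambda$. The second sum is treated in the same way, the sign being absorbed by a reflection. Taking real and imaginary parts completes the proof.
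\end{proof}

From now on $m$ is squarefree and $m\le q$. The sublattices of index $m$ in $L$ correspond to the points $b$ of the projective line of $L/mL$. Rescaled to be unimodular, they are denoted by $L^b$, and we put $\cT_mF(L)=\E_bF(L^b)$. On the continuous spectrum of $L^2(X)$ the norm of $\cT_p$ is at most $2p^{-1/2}$.

We use two consequences of the bound $\theta\le\frac7{64}<\frac18$ of Kim and Sarnak [11]. On $L^2$ of a congruence cover of $X$ of level prime to $p$,
\begin{equation}\label{KS}
\|\cT_p\|\le2p^{-3/8}\quad\text{on the complement of the locally constant functions.}
\end{equation}
On a connected congruence cover with its probability measure, uniformly in the level and in $T\ge1$,
\begin{equation}\label{mix}
\int\Psi_1(g\ba(T^2))\Psi_2(g)\,dg=\int\Psi_1\int\Psi_2+O\big(T^{-3/4}\|\Psi_1\|'\|\Psi_2\|'\big),
\end{equation}
where $\|\cdot\|'$ is an $L^2$ Sobolev norm of fixed order (see [5] and Section 9.1 of [15]).

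For $Y=1,4,16,\dots$, a \emph{piece of height $Y$} is a function
$$
\psi(L)=\sum_{v\in L\text{ primitive}}f(v)-\zeta(2)^{-1}\int f,
$$
where $f$ is real, satisfies \eqref{der}, and is supported in $\frac12\le Y^{1/2}|v|\le2$. For $Y=1$ the upper limit on $|v|$ is dropped. By a partition of unity, an admissible function is a sum of pieces, one of each height. A derivative of a piece along the right action is a piece of the same height. Let $\nu_Y(L)$ count the primitive vectors of length at most $2Y^{-1/2}$, and put $\psi^+=Y^{-1/2}+Y^{1/2}\nu_Y$.

\begin{lemma}
A piece of height $Y$ satisfies $\psi\ll\psi^+\ll Y^{1/2}$, $\int\psi=0$ and $\int\psi^+\asymp Y^{-1/2}$. The functions $\psi$ and $\psi^+-\int\psi^+$ lie in the continuous spectrum and have $L^2$ norm $O(1)$. If $L$ is random, and $b,b'$ are random subject to differing at exactly the primes dividing $k$, then
$$
\E\,\psi(L^b)\psi(L^{b'})\lesssim1/k,\qquad\E\,\psi(L^b)^2\psi(L^{b'})^2\lesssim1+Y/k .
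$$
Also $\|\cT_m(\psi^2)\|_2^2\lesssim1+Y/m$.
\end{lemma}

\begin{proof}
A unimodular lattice has $O(1+A^2)$ primitive vectors of length at most $A$. With Siegel's mean value formula this gives the sizes, the means and the norms. Unfolding shows that both functions are orthogonal to the cusp forms. The passage from $L^b$ to $L^{b'}$ is the operator $\prod_{p|k}((p+1)\cT_p^2-1)/p$, whose norm on the continuous spectrum is $\lesssim1/k$. The remaining claims follow, using $\psi^2\ll Y^{1/2}\psi^+$.
\end{proof}

\begin{lemma}
For $s\ge1$, the pairs of pieces with $Y_1Y_2>s$ contribute $\lesssim s^{-1/2}+\ell^{1/2}/T$ to $\cS$.
\end{lemma}

\begin{proof}
A vector counted by $\nu_{Y_j}(L_j(a;d))$ comes from $(n_j,k_j)\in\Lambda_d(\ell_ja)$ with
$$
|n_j|\le2(d/H_jY_j)^{1/2},\qquad|k_j|\le2(dH_j/Y_j)^{1/2}.
$$
By \eqref{H} neither coordinate vanishes, so $Y_j\le4d$. A given vector occurs for at most $(n_j,k_j,d)$ values of $a$. Hence $\E_a\nu_{Y_j}\lesssim1/Y_j$.

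A pair of vectors occurs for at most $g=(n_1,k_1,n_2,k_2,d)$ values of $a$, and it satisfies $\ell_1n_1k_2\equiv\ell_2n_2k_1\pmod d$. Divide the four variables by $g$, choose $n_1k_2$, and then choose $n_2k_1$ in its class modulo $d/g$. With the divisor bound this gives
$$
\E_a\,\nu_{Y_1}\nu_{Y_2}\lesssim(Y_1Y_2)^{-1}+(H_2/H_1Y_1Y_2)^{1/2}.
$$
Since $H_2/H_1\le\ell/T^2$, the Lemma follows on summing $\E_a\psi_1^+\psi_2^+$ over the heights.
\end{proof}

Let $Z_m$ be the space of triples $z=(L_1,L_2,\iota)$, where $L_j\in X$ and $\iota:L_1/mL_1\to L_2/mL_2$ is an isomorphism up to scalars. Give it the natural probability measure. For fixed $L_1$, the pairs $(L_2,\iota)$ form a congruence cover $X(m)$ of $X$, with group $PGL_2(\Z/m)$ and with at most $2^{\omega(m)}$ components. The space $Z_m$ is the quotient of $X(m)^2$ by the diagonal action of this group.

For $k|m$ and $b$ in the projective line of $L_1/kL_1$, put $z^b=(L_1^b,L_2^{\iota b},\iota)\in Z_{m/k}$. Then $\cT_kF(z)=\E_bF(z^b)$ takes functions on $Z_{m/k}$ to functions on $Z_m$, and it preserves integrals.

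\begin{lemma}
Let $\psi_1,\psi_2$ be pieces of heights $Y_1,Y_2$, and put $Y=Y_1Y_2$ and $F_m=\cT_m(\psi_1\otimes\psi_2)$. For $m|q$ we have
$$
\|F_m\|_3\lesssim\min\big(m^{-1/3},(y/m)^{1/2}\big)+Y^{1/6}m^{-2/3}.
$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{base}
\|F_m\|_3^3\ll\int F_m^2\,\cT_m(\psi_1^+\otimes\psi_2^+)\lesssim m^{-1}Y^{-1/2}+m^{-2}Y^{1/2}.
\end{equation}
Expand the integral as an average over $b_1,b_2,b_3$. Sort these by the factorization $m=k_0k_1k_2k_3k_4$ defined as follows. At primes dividing $k_0$ all three agree, at primes dividing $k_4$ they are distinct, and at primes dividing $k_i$ ($i=1,2,3$) only $b_i$ differs from the others. Such a pattern has probability at most $k_0^{-2}(k_1k_2k_3)^{-1}$. Since $PGL_2(\mathbb F_p)$ is triply transitive, the conditional expectation is $I_1I_2$, where $I_j$ is the expectation of $\psi_j(L^{b_1})\psi_j(L^{b_2})\psi_j^+(L^{b_3})$ given the pattern.

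If we keep the equalities among the $b_i$ and drop the inequalities, $I_j$ becomes
$$
\int(\cT_{k_1}^2\cT_{k_4}\psi_j)(\cT_{k_2}^2\cT_{k_4}\psi_j)(\cT_{k_3}^2\cT_{k_4}\psi_j^+).
$$
By Lemma 2 the mean of $\psi_j^+$ contributes $\lesssim Y_j^{-1/2}(k_1k_2k_4)^{-1}$. For the rest, bound the first or the second factor by $Y_j^{1/2}$ and the other two in $L^2$, and take the geometric mean of the two results. In total the integral is
$$
\lesssim(k_1k_2)^{-1/2}k_4^{-1}\big(Y_j^{-1/2}+Y_j^{1/2}/k_3\big).
$$
Now restore the inequalities by inclusion--exclusion. Each extra equality at $p$ has coefficient $O(1/p)$ and enlarges this bound by a factor at most $p$. So $I_j$ obeys the same bound. The pattern therefore contributes $\lesssim m^{-2}k_3\prod_j(Y_j^{-1/2}+Y_j^{1/2}/k_3)$, and \eqref{base} follows.

It remains to prove that $\|F_m\|_3\lesssim(y/m)^{1/2}$ when $m\ge Y$. This follows from \eqref{base} when $Y\le m\le yY$, and we add the other primes one at a time. Let $m\ge Y$ and $mp|q$, and write $\mathcal U=\cT_p\otimes\cT_p$ on $X(m)^2$. We have $|F_{mp}|\le\cT_p|F_m|$. By triple transitivity, the mean of $|F_{mp}|^3$ over $\iota$ modulo $p$ is
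$$
\ll(\mathcal U|F_m|)^3+p^{-1}\,\mathcal U|F_m|\;\mathcal U|F_m|^2+p^{-2}\,\mathcal U|F_m|^3 .
$$
By Cauchy's inequality the middle term is at most the geometric mean of the other two.

Let $\Pi_j$ average the $j$-th variable over its component. By \eqref{KS}, the operator $\mathcal U(1-\Pi_1)(1-\Pi_2)$ has norm $O(p^{-3/4})$ on $L^2$. It is bounded on $L^\infty$, so by interpolation it has norm $O(p^{-1/2})$ on $L^3$. Hence, with an absolute implied constant,
\begin{equation}\label{step}
\|F_{mp}\|_3\ll p^{-1/2}\|F_m\|_3+\big\|\Pi_1|F_m|\big\|_3+\big\|\Pi_2|F_m|\big\|_3 .
\end{equation}
Given $b$, the probability that $b'$ differs from it exactly at the primes of $k$ is at most $k/m$. So Lemma 2, applied to $\psi_2$, gives $\Pi_2(F_m^2)\lesssim m^{-1}\cT_m(\psi_1^2)$. Therefore
$$
\big\|\Pi_2|F_m|\big\|_3\lesssim m^{-1/2}\|\cT_m(\psi_1^2)\|_2^{1/2}\lesssim m^{-1/2},
$$
and the same holds for $\Pi_1$. Iterating \eqref{step} costs a factor $O(1)^{\omega(q)}\lesssim1$ and proves the Lemma.
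\end{proof}

The next Lemma counts coincidences between lattices. In it $x$ and $x'$ denote units modulo $r$, and $\Delta=\diag(\ell_1,\ell_2)$. Say that $G\in SL_2(\Q)$ has \emph{shape} $(A,A')$ if its diagonal entries are $O(1)$, its upper right entry is $O(A)$, and its lower left entry is $O(A')$. These implied constants are fixed before $C$. When $d=rs$, a \emph{link} is a triple $(x,G_1,G_2)$ in which $G_j$ has shape $(H_j,1/H_j)$ and, for some $x'$,
$$
\Lambda_r(\ell_jx)G_j=\Lambda_r(\ell_jx')\quad(j=1,2),\qquad G_1\Delta=\Delta G_2\ \text{ in }PGL_2(\Z/s).
$$

\begin{lemma}
{\rm(a)} For $r|d$, the number of pairs $(x,G)$, with $G$ of shape $(H_2/\ell_2,\ell_1/H_1)$ and $\Lambda_r(x)G=\Lambda_r(x')$ for some $x'$, is $\lesssim r+r^2/T^2$.

{\rm(b)} In a link, a lower unipotent $G_1$ equals $I$, and an upper unipotent $G_2$ equals $I$. If $G_1,G_2$ are both upper unipotent or both lower unipotent, then both equal $I$.

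{\rm(c)} There are $\lesssim Kr^2/s^3$ links of the following kinds: {\rm(i)} $G_1=I$ or $G_2=I$; {\rm(ii)} $G_1$ is upper unipotent and $G_2$ is lower unipotent; {\rm(iii)} $G_1$ and $G_2$ are conjugate by a diagonal matrix.
\end{lemma}

\begin{proof}
Suppose that $\Lambda_r(x)G=\Lambda_r(x')$. Then $rG=\operatorname{adj}(B)B'$, where the rows of $B$ and $B'$ are bases of the two lattices. Modulo a prime $p|r$, the second column of each of $B,B'$ is a unit times the first. So the four entries of $rG$ are unit multiples of one another modulo $p$. It follows that
$$
G=\frac1{r_1}\begin{pmatrix}a&b\\c&a'\end{pmatrix},\qquad r_1|r,\qquad(aa'bc,r_1)=1,\qquad a+xc\equiv0\pmod{r_1}.
$$
A given $G$ thus occurs for at most $r/r_1$ values of $x$. If $r_1>1$, no entry vanishes, and $bc$ determines $a,a'$ in $\lesssim1$ ways.

In (a) there are $O(1)$ matrices with $r_1=1$. For $r_1>1$ there are $O(r_1^2/T^2)$ pairs $b,c$. This proves (a).

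A triangular $G$ has $r_1=1$, so the first claim of (b) follows from \eqref{H}. In the second claim one matrix is therefore $I$, and $x'=x$. The off-diagonal entry of the other is then divisible by both $r$ and $s$, and it vanishes by \eqref{H}.

In case (i) of (c), say $G_1=I$. Then $G_2$ gives an automorphism of $L_2(x;r)$ of bounded norm which is scalar modulo $s$. If the shortest vector has length $Y^{-1/2}$, there are $O(1+Y/s)$ such automorphisms, since for large $Y$ they fix that vector up to sign. A vector on an axis has $Y\le s$. Vectors off the axes contribute $\lesssim1$ to the mean of $Y$, by the first count in Lemma 3. So there are $\lesssim r$ links.

In case (ii) we may assume that the off-diagonal entries $j_1,j_2$ are nonzero. Both are multiples of $s$, and
$$
\ell_1x'\equiv\ell_1x+j_1,\qquad\overline{\ell_2x'}\equiv\overline{\ell_2x}+j_2\pmod r .
$$
These congruences leave $\lesssim(j_1,r)$ values of $x$. So there are $\lesssim H_1/(H_2s^2)$ links.

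In case (iii) the two matrices share $r_1$, $a$, $a'$ and $bc$. If $r_1=1$, the shapes force $G_1=G_2=\pm I$. Otherwise the off-diagonal numerators may be written as $c_1=\alpha c$, $c_2=\alpha'c$, $b_1=\alpha'b$, $b_2=\alpha b$, with $(\alpha,\alpha')=1$. From $a+\ell_jxc_j\equiv0$ we get $\ell_1\alpha\equiv\ell_2\alpha'\pmod{r_1}$. By the shapes, the number of pairs $b,c$ is
$$
\ll r_1^2\min\big(|\alpha\alpha'|^{-1},\,H_2/(H_1\alpha^2)\big).
$$
If $\ell_1\alpha=\ell_2\alpha'$, then $|\alpha|=\ell_2$ and this is $O(r_1^2/T^2)$. Otherwise one of $\alpha,\alpha'$ is $\gg r_1/\ell$ in size, and the other determines it modulo $r_1$. The sum of $|\alpha\alpha'|^{-1}$ over these solutions is therefore $\lesssim\ell/r_1$. So there are $\lesssim r\ell+r^2/T^2$ links, and (c) follows.
\end{proof}

\begin{lemma}
Let $2\le P\le q$, and let $S$ be a set of points of $\mathbb P^1(\Q)^2$ of height $q^{O(1)}$. For $\xi\in S$, let $\mu_p(\xi)$ be the proportion of $S$ congruent to $\xi$ modulo $p$. There is a nonzero bihomogeneous integral form, with degree $O(P\log q)$ and coefficients $q^{O(P\log q)}$, such that every $\xi\in S$ at which it does not vanish satisfies
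$$
\sum_{P<p\le2P}\mu_p(\xi)^{1/2}\ll(\log q)^3 .
$$
\end{lemma}

\begin{proof}
Let $k\le2P^2$ be a power of $2$. Taking all the primes together, at most $Pk$ residue classes contain a proportion $\ge1/k$ of $S$. With positive probability, a random sample of $O(k\log q)$ points of $S$ meets all of them. By Siegel's lemma, some nonzero form $F_k$ of bidegree $(n,n)$, with $n\ll(k\log q)^{1/2}$ and coefficients $q^{O(n)}$, vanishes on the sample.

If $\mu_p(\xi)\ge1/k$, then $p$ divides $F_k(\xi)$. When $F_k(\xi)\ne0$ this happens for $O(n\log q)$ primes. The product of the $F_k$ therefore has the required property.
\end{proof}

Finally we compare averages over units with the operators $\cT_m$. Remove the points $0$ and $\infty$ from each projective line by inclusion--exclusion, and bound a single value by the $\rho$-th power mean over all $b$ modulo $k$. For $\rho\ge1$ this gives
\begin{equation}\label{units}
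\big|\E_{b\in(\Z/m)^*}F(z^b)\big|\lesssim\sum_{k|m}k^{-1+1/\rho}\big(\cT_k|\cT_{m/k}F|^\rho(z)\big)^{1/\rho}.
\end{equation}

\section{Proof of Proposition 1}

By Lemma 3 we may replace $\phi_1\otimes\phi_2$ by a product $F=\psi_1\otimes\psi_2$ of pieces with $Y_1Y_2\le s$. For $x\in(\Z/r)^*$ let
$$
z(x)=(L_1(x;r),L_2(x;r),\iota)\in Z_s,
$$
where $\iota$ is induced by $(n,k)\mapsto(\ell_1n,\ell_2k)$ modulo $s$. By the Chinese remainder theorem, the sum to be bounded is $\E_x\E_{b\in(\Z/s)^*}F(z(x)^b)$.

Fix a small closed ball $\Omega$ about the identity of $SL_2(\R)$. We consider \emph{points} $\xi=(x,t,h_1,h_2)$ with $t>0$ and $h_j\in\Omega$, using probability measures in $x,h_1,h_2$ and the measure $dt/t$. The \emph{fibre} of $\xi$ is the finite set of points with the same $t$ and the same image $z(x)(\ba(t)h_1,\ba(t)h_2)$ in $Z_s$. Let $\cN(\xi)$ be its size, and put $R=Kr/s^3\ge1$. We shall prove that, at $t=1$,
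\begin{equation}\label{flat}
\E\,\cN^{1/2}\lesssim R^{1/2}.
\end{equation}

Granting this, the image of our measure in $Z_s$ has a density $\delta\lesssim\cN s^3/r$, and so $\|\delta\|_{3/2}\lesssim K^{1/3}$. Apply Sobolev's inequality on $\Omega^2$, then \eqref{units} with $\rho=3$, and then H\"older's inequality. Our sum is
$$
\lesssim\|\delta\|_{3/2}\sum_{F'}\sum_{k|s}k^{-2/3}\|\cT_{s/k}F'\|_3,
$$
where $F'$ runs over finitely many derivatives of $F$. Lemma 4 now gives the Proposition.

We prove \eqref{flat} for three systems of fibres in turn. The first two are refinements of the third, which is the one just defined.

\subsection*{Coordinates}
Choose oriented bases of the two lattices of an element of $Z_s$. Each point above it then gives integer matrices $B_1,B_2$ of determinant $r$, the rows of $B_j$ being a basis of $\Lambda_r(\ell_jx)$. On the fibre, the matrices $B_j\ba(tH_j)h_j$ and the class of $B_1\Delta B_2^{-1}$ in $PGL_2(\Z/s)$ are constant. We only use $\frac18\le t\le8$. So two points of a fibre give a link, with $G_j=B_j^{-1}B_j'$. In particular the bases can be chosen so that all entries, throughout the fibre, are $q^{O(1)}$.

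Let $u_j,v_j$ be the columns of $B_j$. They are primitive, and we regard $u=(u_1,u_2)$ and $v=(v_1,v_2)$ as points of $\mathbb P^1(\Q)^2$. Two points have the same $u_j$ exactly when $G_j$ is upper unipotent, and the same $v_j$ exactly when $G_j$ is lower unipotent. By Lemma 5(b), each of $u$ and $v$ is injective on a fibre.

In the \emph{first system} we subdivide each fibre according to $u_1$. In the \emph{second} we subdivide according to $v_2$. In the \emph{third} we do not subdivide. Put $\kappa=3,3,4$ respectively. From now on ``fibre'' and $\cN$ refer to the system under discussion. Its \emph{base} is $Z_s$ in the third case. In the other two cases it is the cover of $Z_s$ in which the first, respectively the second, lattice is marked with a primitive linear form.

Fix $\frac14\le\beta<\frac12$, and let $\cW$ be $\E\,\cN^\beta$ at $t=1$. For every $t\in[\frac18,8]$ we have $\E\,\cN^\beta\asymp\cW$. Indeed this mean is proportional to the integral of $\cN^{1+\beta}$ over the base, and each of $\Omega$ and $\ba(t)\Omega$ is covered by $O(1)$ right translates of the other.

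Let $P$ be a small fixed power of $q$, and put
$$
D=P^5,\qquad Q=D^{30},\qquad R^*=Q^{100}R .
$$
We shall show that $\cW\ll P^{O(1)}R^\beta$ for large $q$, with an absolute constant in the exponent. Since $\cN\le q^{O(1)}$, and since $\beta$ may be as close to $\frac12$ as we like, this proves \eqref{flat}.

\subsection*{Dilations}
Let $p\ne p'$ be primes not dividing $q$. The map
$$
\xi=(x,t,h_1,h_2)\longmapsto\xi^*=(xp/p',\,tp/p',\,h_1,h_2)
$$
preserves measure, and its inverse is the map attached to $(p',p)$. Divide each fibre into \emph{classes} according to $u$ modulo $p$ and $v$ modulo $p'$. Let $\cN_{p,p'}(\xi)$ be the size of the class of $\xi$.

The vectors of $\Lambda_r(\ell_jx)$ with $p|n$ and $p'|k$ form the lattice $\Lambda_r(\ell_jxp/p')\diag(p,p')$. Hence $\xi^*$ has coordinates
\begin{equation}\label{move}
B_j^*=A_jB_j\diag(p,p')^{-1},
\end{equation}
where the integer matrix $A_j$, of determinant $pp'$, depends only on the class of $\xi$. So a class maps into a single fibre. Moreover $A_j$ has rank one modulo $p$ and modulo $p'$, so $v^*$ modulo $p$ and $u^*$ modulo $p'$ are constant on the image. The same reasoning applies to the inverse map, and therefore
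\begin{equation}\label{sym}
\cN_{p,p'}(\xi)=\cN_{p',p}(\xi^*).
\end{equation}

Let $p,p'$ run over $(P,2P]$. A fibre has $O(P^\kappa)$ classes, so convexity gives
\begin{equation}\label{lower}
J:=\sum_{p\ne p'}\int_{1/2}^2\E\,\cN_{p,p'}^\beta\,\frac{dt}t\gg P^{2-\kappa\beta}(\log q)^{-2}\,\cW .
\end{equation}
We shall compare this with an upper bound for $J$.

\subsection*{Points on curves}
Apply Lemma 6 to the values of $u$ on a fibre. Then, for each $p$ and each residue of $u$ modulo $p$, apply it to the corresponding values of $v$. In the first system we omit the application to $u$. There the values of $u_2$ are distinct, and two of them are congruent modulo $O(\log q)$ primes only. So a set of at least $P$ points has $\sum_p\mu_p\ll\log q$, and hence $\sum_p\mu_p^{1/2}\ll P^{1/2}\log q$. In the second system we treat $v$ in this way.

Factor the resulting forms over $\Q$. For each fibre we obtain at most $D$ irreducible curves, in the $u$-plane or the $v$-plane, with degree at most $D$ and coefficients $q^{O(D)}$. Call a point \emph{special} if it lies on one of them. At every other point,
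\begin{equation}\label{sieve}
\sum_{\substack{p\ne p'\\\cN_{p,p'}>R^*}}\Big(\frac{\cN_{p,p'}}{\cN}\Big)^{1/2}\ll P^{2-\kappa/2}(\log q)^6 .
\end{equation}
We claim that
\begin{equation}\label{special}
\int_{1/4}^4\E\big[\cN^\beta;\ \xi\text{ special},\ \cN>R^*\big]\frac{dt}t\ll\frac{\cW}D+D^2R^\beta .
\end{equation}

Assign each special point $\xi$ to one curve $\mathcal F=0$ through it. Let $\mathcal F_\xi(U_1,U_2)$ be the primitive integral polynomial proportional to
$$
\mathcal F(u_1+U_1v_1,\ u_2+U_2v_2).
$$
Its nonzero coefficients have $O(D^3\log q)$ prime factors in all. If $\mathcal F_\xi$ is homogeneous, irreducibility leaves three possibilities. The curve may have at most two rational points. It may be a line on which one coordinate is constant. Or it may be the graph of a primitive nonsingular integer matrix $g$, passing through both $u$ and $v$. In the last case $gB_1=B_2\tau$, where $\tau$ is a diagonal integer matrix of determinant $\det g$. Three points of the fibre determine $g$ and bound its entries by $q^{O(1)}$, so $\tau$ takes $\lesssim1$ values.

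Sort the special points of a fibre by their curve, by whether $\mathcal F_\xi$ is homogeneous, and by $\tau$. This gives at most $D^2$ sets $\mathcal A$. Those with $|\mathcal A|\le\cN/D^3$ contribute $O(\cW/D)$ to \eqref{special}, and we discard them.

Consider a remaining homogeneous set. If the curve is a graph, any two points of $\mathcal A$ give a link of kind (iii). If $u_2$ or $v_1$ is constant, they give a link of kind (i). If the curve makes $u_1$ or $v_2$ constant, then in the first two systems they give a link of kind (ii). In all these cases Lemma 5(c) shows that $|\mathcal A|$ has mean $\lesssim R$. In the third system, a set with $u_1$ or $v_2$ constant lies in a fibre of an earlier system, so $|\mathcal A|^\beta$ has mean $\lesssim R^\beta$. Since $\cN\le D^3|\mathcal A|$, the homogeneous sets contribute $O(D^2R^\beta)$.

Let $\mathcal V$ be the contribution of the remaining inhomogeneous sets. To bound it we dilate by larger primes $p,p'\in(Q,2Q]$. A curve has $O(DQ)$ points modulo such a prime, so $\mathcal A$ meets $O(DQ^3)$ classes. Call $(\xi,p,p')$ \emph{good} if the class of $\xi$ contains at least $\cN/(D^5Q^3)$ points of $\mathcal A$, and neither prime divides a nonzero coefficient of $\mathcal F_\xi$. For each pair of primes the first condition holds on at least half of $\mathcal A$. So the good triples, weighted by $\cN^\beta$, have total mass $\gg Q^2(\log q)^{-2}\mathcal V$.

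We now count the good triples by their images $\xi^*$. Put $\cN^*=\cN(\xi^*)$, so that $\cN^*\ge\cN/(D^5Q^3)\ge Q^{96}$. The triples with $\cN^*\ge Q^8\cN$ have mass $\ll Q^{2-8\beta}\cW\le\cW$. For the others, \eqref{move} carries the curve to an irreducible curve of the same degree through $\xi^*$, containing at least $\cN^*/Q^{12}$ points of its fibre. Call such a curve \emph{rich}.

Two rich curves in the same plane share at most $2D^2$ points. So each plane has at most $2Q^{12}$ rich curves, and at most $Q^{25}$ points of the fibre lie on two in the same plane. These points form a proportion at most $Q^{-71}$ of the fibre, so the triples that land on them have mass $O(\cW)$.

Any other $\xi^*$ lies on at most one rich curve in each plane. By \eqref{move}, the polynomial attached to $\xi^*$ and its curve is proportional to $\mathcal F_\xi(pU_1/p',pU_2/p')$. Since $\mathcal F_\xi$ is inhomogeneous and the triple is good, each of $p$ and $p'$ divides a nonzero coefficient of this polynomial. Thus $\xi^*$ is the image of $O(D^7)$ good triples at most. Altogether
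$$
Q^2(\log q)^{-2}\mathcal V\ll D^7(D^5Q^3)^{1/2}\cW .
$$
Hence $\mathcal V\ll\cW/D$, and \eqref{special} is proved.

\subsection*{The upper bound for $J$}
The terms of $J$ with $\cN_{p,p'}\le R^*$ contribute $O(P^2R^{*\beta})$. By \eqref{sym} and \eqref{special}, the other terms in which $\xi$ or $\xi^*$ is special contribute $O(P^2\cW/D+P^2D^2R^\beta)$.

Among the rest, consider those for which $\mu=\cN_{p,p'}(\xi)/\cN(\xi)$ exceeds $P^{-\kappa+1/4}$. Then $\mu^\beta\le\mu^{1/2}P^{(\kappa-1/4)(1/2-\beta)}$, so by \eqref{sieve} these terms contribute
\begin{equation}\label{heavy}
\ll P^{2-\kappa\beta-(1/2-\beta)/4}(\log q)^6\,\cW .
\end{equation}
By \eqref{sym} the same holds with $\cN(\xi^*)$ in place of $\cN(\xi)$. We are left with the classes satisfying
$$
R^*<\cN_{p,p'}(\xi)\le P^{-\kappa+1/4}\min\big(\cN(\xi),\cN(\xi^*)\big).
$$

Fix $t,p,p'$. Normalize the measure on the base so that $\E$ is the integral of the sum over the fibre. Let $f$ be the function on the base equal to $\cN^{(1+\beta)/2}$ where $\cN>R^*$, and to $0$ elsewhere. Let $f^*$ be the same function with $tp/p'$ in place of $t$. Then $\|f\|_2^2+\|f^*\|_2^2\ll\cW$. A class above $z$ amounts to a choice of sublattices of index $pp'$ in the two lattices, and these give the base point $z^*$ of its image. The remaining classes therefore contribute at most
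\begin{equation}\label{light}
P^{-(\kappa-1/4)(1+\beta)}\int\sum_{z^*}f(z)f^*(z^*)\,dz .
\end{equation}

Fix the first lattice, with its mark if it has one. (In the second system, interchange the two lattices in what follows.) The remaining data run over $X(s)$. We show that $f$ has small support in this slice.

With a reduced basis of the first lattice, the diagonal entries of $B_1$ lie in ranges $[-A,A]$ and $[-A',A']$ with $AA'\ll r$. So there are $\lesssim r$ matrices $B_1$ with no zero entry. A column with a zero entry has four possible values, and then the other column has $O(H_1+1/H_1)$ values. In all there are $\lesssim Rs^3$ matrices $B_1$. Each determines $x$, and so adds $O(1)$ to the integral of $\cN$ over $X(s)$, taken with Haar measure. Each component of $X(s)$ has volume $\gg s^{3-\epsilon}$. Hence $\cN>R^*$ on a proportion at most $P^{-2}$ of each component. The projection of $f$ onto the locally constant functions on the slice thus has norm at most $P^{-1}$ times that of $f$.

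Fix also the sublattice of the first lattice. The sum over the sublattices of the second is $(p+1)(p'+1)\cT_{pp'}$. By \eqref{KS} and the last paragraph, the integral over the slice is $O(P^{2-3/4})$ times the product of the norms of $f$ and $f^*$ on their slices. There are $O(P^{\kappa-2})$ choices for the first sublattice, because a mark determines it at one of the two primes. The same holds in the reverse direction. By Cauchy's inequality the integral in \eqref{light} is therefore $O(P^{\kappa-3/4}\cW)$. Summed over $p$ and $p'$, the remaining classes contribute $O(P^{2-\kappa\beta-3/8}\cW)$ to $J$.

This bound, the bound \eqref{heavy}, and $P^2\cW/D$ are all smaller than the right side of \eqref{lower} by a fixed power of $P$. For large $q$ we conclude that $\cW\ll P^{O(1)}R^\beta$. This proves \eqref{flat}, and with it Proposition 1.

\section{Proof of Proposition 2}

By Lemma 3 we may again work with pieces satisfying $Y_1Y_2\le s$. Let $X_0(\ell)$ be the space of lattices $L$ equipped with cyclic sublattices $L^{(1)},L^{(2)}$ of indices $\ell_1,\ell_2$, rescaled as before. It is a connected congruence cover of $X$ of degree $\lesssim\ell$. Put $H_j'=H_j/\ell_j$, so that $H_1'/H_2'=T^2$, and define
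$$
\Phi(L)=\psi_1\big(L^{(1)}\ba(H_1')\big)\,\psi_2\big(L^{(2)}\ba(H_2')\big).
$$
Let $L(x)$ be $r^{-1/2}\Lambda_r(x)$, with the sublattices given by $\ell_j|n$. The sum to be bounded is $\E_x\E_{b\in(\Z/ss')^*}\Phi(L(x)^b)$.

Spread out each $L(x)$ by right multiplication with
$$
h=\begin{pmatrix}1&t_1H_2'\\0&1\end{pmatrix}\ba(e^{t_2})\begin{pmatrix}1&0\\t_3/H_1'&1\end{pmatrix},\qquad|t_i|\le1 .
$$
These matrices fill a volume $\asymp T^{-2}$, and every quotient $hh'^{-1}$ has shape $(H_2',1/H_1')$. By Lemma 5(a), the resulting probability density $\delta$ on $X_0(\ell)$ satisfies $\|\delta\|_2^2\lesssim\ell(1+T^2/r)$.

The matrices $\ba(H_j')^{-1}h\ba(H_j')$ are bounded, together with their derivatives in the $t_i$. So Sobolev's inequality in the $t_i$ only replaces the pieces by their derivatives. By \eqref{units} with $\rho=2$, our sum is $\lesssim$ a finite sum of expressions
\begin{equation}\label{mid}
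\ell^{1/2}\big(1+Tr^{-1/2}\big)\sum_{m|s}\ \sum_{m'|s'}\Big(\frac{mm'}{ss'}\Big)^{1/2}\|\cT_{mm'}\Phi\|_2 .
\end{equation}

Expand $\|\cT_m\Phi\|_2^2$ as an average over $b,b'$. They differ exactly at the primes of $k$ with probability at most $k/m$. Apply \eqref{mix} to the functions $\Psi_j=\psi_j((L^{(j)})^b)\,\psi_j((L^{(j)})^{b'})$, whose means and norms are bounded in Lemma 2. For $m|s$ this gives
$$
\|\cT_m\Phi\|_2^2\lesssim\sum_{k|m}\frac km\Big(\frac1{k^2}+T^{-3/4}\prod_{j=1,2}\Big(1+\frac{Y_j}k\Big)^{1/2}\Big)
\lesssim\frac1m+T^{-3/4}\Big(\frac sm\Big)^{1/2}.
$$
Also $\int\Phi\ll T^{-3/4}$, again by \eqref{mix}. Applying \eqref{KS} to the primes of $m'$, we obtain
$$
\|\cT_{mm'}\Phi\|_2\lesssim T^{-3/4}+m'^{-3/8}\big(m^{-1/2}+T^{-3/8}(s/m)^{1/4}\big).
$$
The double sum in \eqref{mid} is therefore $\lesssim T^{-3/4}+s^{-1/2}+(s'T)^{-3/8}$, and Proposition 2 follows.

\end{document}
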